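\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\sg}{\bar{\mathfrak g}}
\newcommand{\sh}{\bar{\mathfrak h}}
\newcommand{\sn}{\bar{\mathfrak n}}
\newcommand{\Ln}[1]{L\bar{\mathfrak n}_{#1}}
\newcommand{\sproots}{\bar{\Delta}_+}
\newcommand{\che}{^{\vee}}
\newcommand{\inv}{^{-1}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\BGG}{{\mathcal O}}
\newcommand{\Cat}{{\mathcal C}}
\newcommand{\vac}{{\mathbf 1}}
\newcommand{\Wcoho}{H_{\mathrm{QDS}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
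\DeclareMathOperator{\height}{ht}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem*{MainTh}{Main theorem}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the vanishing theorem]
{A short proof of the vanishing theorem for\\
quantized Drinfeld-Sokolov reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Arakawa's vanishing theorem for the
``$+$'' and ``$-$'' quantized Drinfeld-Sokolov reductions.
A filtration contracts the affine Lie algebra to a Heisenberg algebra
and the BRST differential to a Koszul differential, for which there is
an explicit homotopy. The Artin-Rees lemma carries the vanishing back
to the original complex.
\end{abstract}

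\maketitle

\section{Introduction}

The subject of this paper is the vanishing theorem of Arakawa \cite{A1}
for the two reduction functors of Feigin-Frenkel \cite{FF} and
Frenkel-Kac-Wakimoto \cite{FKW}. We prove it by a direct computation
in the BRST complex.

\medskip

Fix a complex simple Lie algebra $\sg=\sn_-\oplus\sh\oplus\sn_+$,
with positive roots $\sproots$ and dual Coxeter number $h\che$, and
write $\g$ for its affinization. Choose a character $\bar\chi_\pm$ of
$\sn_\pm$ which is nonzero on the root space of $\pm\bar\alpha$ for
every simple root $\bar\alpha$. The formulas
\[
\chi_+(X\otimes t^n)=\delta_{n,-1}\,\bar\chi_+(X),\qquad
\chi_-(X\otimes t^n)=\delta_{n,0}\,\bar\chi_-(X)
\]
give characters of $\Ln{\pm}=\sn_\pm\otimes\C[t,t\inv]$. The
``$\pm$'' reduction of a $\g$-module $V$ is the semi-infinite
cohomology
\[
\Wcoho^\bullet(\Ln{\pm},V)
=H^{\frac{\infty}{2}+\bullet}(\Ln{\pm},V\otimes\C_{\chi_\pm}).
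\]
For a weight $\Lambda$ of level $\kappa-h\che$, denote by
$\BGG_\kappa^{[\Lambda]}$ the corresponding block of the category
$\BGG$ of $\g$. The local composition factors of its objects have
highest weights in the orbit of $\Lambda$ under the dot action of the
integral Weyl group.

\begin{MainTh}[\cite{A1}]
Let $\kappa\in\C\setminus\{0\}$, let $\Lambda$ be a weight of level
$\kappa-h\che$, and let $V\in\BGG_\kappa^{[\Lambda]}$.
\begin{enumerate}
\item If $\langle\Lambda,\bar\alpha\che\rangle\notin\Z$ for every
$\bar\alpha\in\sproots$, then $\Wcoho^i(\Ln{-},V)=0$ for $i\ne0$.
\item If $\langle\Lambda,\alpha\che\rangle\notin\Z$ for every
$\alpha=-\bar\alpha+n\delta$ with $\bar\alpha\in\sproots$ and
$1\le n\le\height\bar\alpha$, then $\Wcoho^i(\Ln{+},V)=0$ for
$i\ne0$.
\end{enumerate}
\end{MainTh}

We obtain this from Theorem \ref{Th:main}, which is somewhat stronger:
the level is arbitrary, (1) needs no condition on $\Lambda$, and (2)
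needs the condition only for $n<\height\bar\alpha$.

\medskip

The proof in \cite{A1} treats Verma modules first and then, through a
series of spectral sequences, their duals. It reaches general modules
by means of projective and injective objects and a character estimate.
Arakawa \cite{A2} later extended (1) to the whole category $\BGG$ at
every level. Raskin \cite{R} found another proof of that extension, as
an application of his theory of Whittaker categories for loop group
actions on DG categories; see also \cite{DR}. Starting from the
exactness of the ``$-$'' reduction, Dhillon \cite{D} used affine Hecke
categories to bound the cohomological amplitude of the ``$+$''
reduction on every block. In view of these works, we claim novelty for
the proof only, and not for the statement of Theorem \ref{Th:main}.

Our argument applies to an arbitrary highest weight module at once.
Let $\n=\Ln{\pm}$ and $\chi=\chi_\pm$, and choose the sign of the
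height so that it is positive on $\n$. To $X+\chi(X)$, where $X\in\g$
has height $j$, we assign the order $2j-1$. In the associated graded
module all commutators become scalars, and the cubic term of the
differential disappears. What remains is a Koszul differential, and
the operator which counts bosons and fermions is null-homotopic.
Hence, outside a single cohomological degree, a cocycle can be pushed
arbitrarily deep into the filtration, where the Artin-Rees lemma shows
that it is a coboundary. This proves (1). For the ``$+$'' reduction the
same argument applies to modules that are of highest weight for another
Borel subalgebra. We move to that subalgebra by inverting one root
vector at a time.

Apart from the construction of the complex, we use only the
Poincar\'e-Birkhoff-Witt theorem, elementary $\mathfrak{sl}_2$-theory,
Ore localization, and the Noetherian property of the enveloping algebra
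of a finite-dimensional Lie algebra. No earlier vanishing theorem is
used, not even the one for the vacuum module or for $\sg$.

The ingredients have precedents. Our filtration is a variant of the
Kazhdan filtration (see \cite{Ko}). It weighs the height of a monomial
against its length, as Skryabin \cite{S} does for finite $W$-algebras.
In that setting, Losev \cite{L} showed that a Weyl algebra splits off
after completion at $\chi$. The elements $I_\beta$ of Lemma
\ref{Lem:dual} are familiar from the computation of the $W$-algebra
itself (\cite{dBT,A2}), and the homotopy is the usual one from the
Poincar\'e lemma. The Artin-Rees lemma for nilpotent Lie algebras is
due to McConnell \cite{Mc}; it is a standard tool for Jacquet modules
and Whittaker functionals (see \cite{GS}). The localization step is the
twisting functor of Arkhipov \cite{Ark,AL} for a simple reflection.
The idea of comparing the two reductions through twisting functors is
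the starting point of \cite{D}, where it is traced back to \cite{FG}.

\medskip

The plan of the paper is the following. Sections
\ref{section:Preliminaries} and \ref{section:complex} fix the notation
for $\g$ and for the BRST complex, in a form that covers both
reductions. Section \ref{section:hw} contains the filtration argument.
In section \ref{section:vanishing} we change the Borel subalgebra and
deduce the main theorem.

\section{Preliminaries}\label{section:Preliminaries}

\subsection{Affine Lie algebra}
We follow \cite{K}. Thus
$\g=\sg\otimes\C[t,t\inv]\oplus\C K\oplus\C\mathbf D$, with Cartan
subalgebra $\h$ and invariant form $(~,~)$. We write $\Delta$ and
$\Delta_+$ for the sets of roots and positive roots, $Q$ for the root
lattice, $W$ for the Weyl group, and $\delta$ for the minimal positive
imaginary root. The element $\bar\rho\che\in\sh$ is defined by
$\langle\bar\alpha,\bar\rho\che\rangle=\height\bar\alpha$ for
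$\bar\alpha\in\sproots$. For $w\in W$ put
\[
\fb_w=\h\oplus\bigoplus_{\beta\in w(\Delta_+)}\g_\beta .
\]

\subsection{Height and degree}
From now on $(\n,\chi)$ is one of the two pairs $(\Ln{\pm},\chi_\pm)$.
Define the \emph{height} $|\beta|$ and the \emph{degree} $\deg\beta$
of $\beta\in Q$ by
\begin{align*}
|\beta|&=\langle\beta,\bar\rho\che\rangle,&
\deg\beta&=\langle\beta,\mathbf D+\bar\rho\che\rangle
&&\text{(for $\n=\Ln{+}$)},\\
|\beta|&=-\langle\beta,\bar\rho\che\rangle,&
\deg\beta&=\langle\beta,\mathbf D\rangle
&&\text{(for $\n=\Ln{-}$)}.
\end{align*}
These give two gradings of $\g$, and \emph{homogeneous} will mean
homogeneous for both. The part of $\g$ of a given degree is
finite-dimensional, and $\n$ is the part of positive height. Let
$\Delta(\n)$ be the set of roots of $\n$, all of which are real. Fix
root vectors $J_\beta$ for $\beta\in\Delta(\n)$, and write
$[J_\alpha,J_\beta]=\sum_\gamma c_{\alpha,\beta}^\gamma J_\gamma$.

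We have $\bar\chi_\pm=(f,\cdot\,)$ for a principal nilpotent element
$f\in\sg$ of height $-1$. Put $\varphi=f\otimes t$ for $\n=\Ln{+}$
and $\varphi=f\otimes1$ for $\n=\Ln{-}$, and extend $\chi$ to the
linear form $(\varphi,\cdot\,)$ on $\g$. For homogeneous $X$,
\begin{equation}\label{eq:support}
\chi(X)=0\quad\text{unless $|X|=1$ and $\deg X=0$.}
\end{equation}
We set $\wt X=X+\chi(X)\in U(\g)$.

\begin{Lem}\label{Lem:dual}
For each $\beta\in\Delta(\n)$ there is an element $I_\beta\in\g$, of
height $1-|\beta|$ and degree $-\deg\beta$, such that
$\chi([I_\beta,J_\gamma])=\delta_{\beta,\gamma}$ for all
$\gamma\in\Delta(\n)$.
\end{Lem}

\begin{proof}
The element $f$ belongs to an $\mathfrak{sl}_2$-triple with neutral
element $\pm2\bar\rho\che$. So for $j\ge1$, $\ad f$ maps the part of
$\sg$ of height $1-j$ onto the part of height $-j$. Hence we can choose
$I_\beta$, of the stated height and degree, so that
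$[\varphi,I_\beta]$ is the vector of $\g_{-\beta}$ whose pairing with
$J_\beta$ is $1$. Now use
$\chi([I_\beta,J_\gamma])=([\varphi,I_\beta],J_\gamma)$.
\end{proof}

\subsection{The Borel subalgebra $\p$}
Let $P$ be the set of roots $\beta$ for which $(\deg\beta,-|\beta|)$
is lexicographically positive. No root has both height and degree zero,
so $\Delta=P\sqcup(-P)$. Put
\[
\p=\h\oplus\bigoplus_{\beta\in P}\g_\beta,\qquad
\m=\bigoplus_{\beta\in\Delta(\n),\ \deg\beta=0}\g_\beta,\qquad
\g_{<0}=\bigoplus_{\deg\beta<0}\g_\beta .
\]
These are subalgebras, $\m$ is finite-dimensional, and
$\g=\m\oplus\g_{<0}\oplus\p$. By the definitions, the set
$\Gamma=\Delta_+\setminus P$ is
\begin{equation}\label{eq:Gamma}
\Gamma=\begin{cases}
\{-\bar\alpha+n\delta\,;\ \bar\alpha\in\sproots,\
1\le n<\height\bar\alpha\}&\text{(for $\n=\Ln{+}$)},\\
\emptyset&\text{(for $\n=\Ln{-}$)},
\end{cases}
\end{equation}
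and we have
\begin{equation}\label{eq:positive-degree}
\{\beta\in\Delta(\n);\ \deg\beta>0\}
=(\Delta(\n)\cap\Delta_+)\sqcup(-\Gamma).
\end{equation}
Let $\ell$ be the number of elements of $\Gamma$.

For $\fa=\p$ or $\fa=\fb_w$, let $\Cat(\fa)$ be the category of
$\g$-modules that are semisimple over $\h$ and locally finite over
$\fa$. Weight spaces may be infinite-dimensional. These modules are
\emph{smooth}, that is, each vector is killed by $\sg\otimes t^n$ for
$n\gg0$. The category $\BGG$ is contained in $\Cat(\fb_1)$.

\section{The BRST complex}\label{section:complex}

This section recalls the standard construction of \cite{Fe,FF,FKW}.

\subsection{The Clifford algebra}
Take odd generators $\psi_\beta,\psi_\beta^*$
$(\beta\in\Delta(\n))$ with
$\{\psi_\beta,\psi^*_\gamma\}=\delta_{\beta,\gamma}$ and all other
anticommutators zero. The Fock module $\F=\bigoplus_i\F^i$ is the
irreducible module generated by a vector $\vac\in\F^0$ with
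\[
\psi_\beta\vac=0\quad(\beta\in\Delta_+),\qquad
\psi^*_\beta\vac=0\quad(\beta\notin\Delta_+).
\]
The index $i$, which we call the \emph{charge}, is raised by one by
$\psi^*_\beta$ and lowered by one by $\psi_\beta$.

We shall work with a second vacuum,
\[
\vac'=\prod_{\gamma\in\Gamma}\psi_{-\gamma}\cdot\vac\in\F^{-\ell}.
\]
By \eqref{eq:positive-degree}, it is killed by $\psi_\beta$ for
$\deg\beta>0$ and by $\psi^*_\beta$ for $\deg\beta\le0$. The monomials
in the remaining generators, applied to $\vac'$, form a basis of $\F$.

Any function $\phi:\Delta(\n)\to\Z$ defines a grading of $\F$ in which
$\vac'$, $\psi_\beta$, $\psi_\beta^*$ have grades $0$, $\phi(\beta)$,
$-\phi(\beta)$. In particular $\F$ is graded by height and by degree.
From the monomial basis we see that the degrees occurring in $\F$ are
$\le0$ and that each has finite multiplicity.

\subsection{The complex $C(V)$}
For a smooth $\g$-module $V$, put $C^i(V)=V\otimes\F^i$ and
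\begin{equation}\label{eq:d}
d=\sum_\beta\wt J_\beta\psi^*_\beta
-\frac12\sum_{\alpha,\beta,\gamma}c_{\alpha,\beta}^\gamma\,
\psi^*_\alpha\psi^*_\beta\psi_\gamma .
\end{equation}
Here and below, such sums run over $\Delta(\n)$. They are finite on
each vector, and $d^2=0$. The cohomology of $(C(V),d)$ is
$\Wcoho^\bullet(\n,V)$, which we abbreviate to $H^\bullet(V)$. It
commutes with directed unions, and a short exact sequence of smooth
modules gives a long exact sequence.

\subsection{The action of $\n$ on $C(V)$}
The Lie algebra $\n$ acts on $V$ by $X\mapsto\wt X$, and on $\F$ by
$\sigma(J_\beta)=\sum_{\alpha,\gamma}c_{\beta,\alpha}^\gamma
\psi_\gamma\psi^*_\alpha$. The operator $\sigma(J_\beta)$ has height
$|\beta|$ and degree $\deg\beta$. Let $\wh X=\wt X+\sigma(X)$ be the
tensor product action on $C(V)$. From \eqref{eq:d} one gets Cartan's
formula
\begin{equation}\label{eq:Cartan}
\wh J_\beta=\{d,\psi_\beta\}.
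\end{equation}
So for $X\in\n$, the operator $\wh X$ commutes with $d$ and sends
cocycles to coboundaries.

\section{Cohomology associated to highest weight modules}
\label{section:hw}

The goal of this section is the following theorem. For $\n=\Ln{-}$ we
have $\p=\fb_1$ and $\ell=0$, so it already contains part (1) of the
main theorem.

\begin{Th}\label{Th:hw}
If $V\in\Cat(\p)$, then $H^i(V)=0$ for $i\ne-\ell$.
\end{Th}

In \ref{subsection:filtration}--\ref{subsection:AR} we assume that $V$
is a highest weight module for $\p$. This means that $V=U(\g)v$, where
$v$ is a weight vector and $\g_\beta v=0$ for $\beta\in P$. We grade
$V$ by degree, with $\deg v=0$. By \eqref{eq:support}, $\wt X$ has the
same degree as $X$. Hence $C=C(V)$ is the direct sum of its
subcomplexes $C_a$ of total degree $a\le0$.

\subsection{The filtration}\label{subsection:filtration}
Define the \emph{order} of a homogeneous element $X\in\g$ by
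\[
\ord X=2|X|-1 .
\]
For $p\in\Z$, let $F^pV$ be the span of the vectors
\begin{equation}\label{eq:monomial}
\wt X_1\cdots\wt X_r\,v\qquad
\Big(r\ge0,\quad X_i\text{ homogeneous},\quad
\sum_i\ord X_i\ge p\Big).
\end{equation}
This is a decreasing filtration by subspaces graded by degree, and its
union is $V$. We do not need it to be separated. Since
$\wt XF^pV\subset F^{p+\ord X}V$, the element $\wt X$ induces an
operator $X^\circ$ on $\gr V=\bigoplus_pF^pV/F^{p+1}V$ which shifts
$p$ by $\ord X$. Let $v^\circ$ be the image of $v$ in $F^0V/F^1V$.
Then $\gr V$ is spanned by the vectors
$X_1^\circ\cdots X_r^\circ v^\circ$.

For homogeneous $X$ and $Y$ we have
\begin{equation}\label{eq:commutator}
[\wt X,\wt Y]=\wt{[X,Y]}-\chi([X,Y]).
\end{equation}
The first term on the right has order $\ord X+\ord Y+1$. The second is
zero unless $|X|+|Y|=1$, that is, unless $\ord X+\ord Y=0$. Therefore
\begin{equation}\label{eq:Heisenberg}
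[X^\circ,Y^\circ]=-\chi([X,Y]).
\end{equation}

Grade $\F$ by order, using the function $\beta\mapsto2|\beta|-1$. Let
$F^pC$ be the span of the vectors $u\otimes\omega$ with $\omega$ of
some order $q$ and $u\in F^{p-q}V$. Then $\gr C=\gr V\otimes\F$. The
terms of the first sum in \eqref{eq:d} have order $0$. Those of the
second have order $1$, because $|\gamma|=|\alpha|+|\beta|$ in each of
them. So $d$ preserves the filtration, and it induces on $\gr C$ the
differential
\[
d^\circ=\sum_\beta J_\beta^\circ\psi^*_\beta .
\]

\subsection{The graded complex}

\begin{Pro}\label{Pro:graded}
$H^i(\gr C,d^\circ)=0$ for $i\ne-\ell$.
\end{Pro}

\begin{proof}
Put $x_\beta=I_\beta^\circ$ and $y_\beta=J_\beta^\circ$. By
\eqref{eq:Heisenberg}, \eqref{eq:support} and Lemma \ref{Lem:dual},
\[
[y_\beta,x_\gamma]=\delta_{\beta,\gamma},\qquad
[x_\beta,x_\gamma]=[y_\beta,y_\gamma]=0 .
\]
Set $(a_\beta,b_\beta)=(y_\beta,x_\beta)$ if $\deg\beta>0$, and
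$(a_\beta,b_\beta)=(x_\beta,-y_\beta)$ if $\deg\beta\le0$. In both
cases $[a_\beta,b_\beta]=1$.

We claim that $a_\beta v^\circ=0$. If $\deg\beta>0$, then
$\wt J_\beta v=0$. If $\deg\beta\le0$, then $I_\beta$ has degree
$\ge0$ and height $\le0$, so it lies in $\p$ and has negative order.
Thus $\wt I_\beta v\in\C v\subset F^0V\subset F^{\ord I_\beta+1}V$,
and the claim follows.

The commutator $[a_\beta,X^\circ]$ is a scalar, and for fixed $X$ it
is zero for all but finitely many $\beta$, by comparison of degrees.
So a vector $X_1^\circ\cdots X_r^\circ v^\circ$ is killed by
$a_\beta^{r+1}$ for every $\beta$, and by $a_\beta$ for all but
finitely many $\beta$. The identity
\[
b_\beta^{r+1}a_\beta^{r+1}=\prod_{k=0}^{r}(b_\beta a_\beta-k)
\]
now shows that each of the commuting operators $b_\beta a_\beta$ is
diagonalizable on $\gr V$ with eigenvalues in $\Z_{\ge0}$. The same is
then true of their sum $N=\sum_\beta b_\beta a_\beta$.

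Define an operator of charge $-1$ on $\gr C$ by
\[
\eta=\sum_{\deg\beta>0}x_\beta\psi_\beta
-\sum_{\deg\beta\le0}x_\beta\psi_\beta .
\]
Both sums are finite on each vector. We have
$\{y_\beta\psi_\beta^*,x_\gamma\psi_\gamma\}=0$ for $\beta\ne\gamma$,
and
\[
\{y_\beta\psi_\beta^*,x_\beta\psi_\beta\}
=x_\beta y_\beta+\psi^*_\beta\psi_\beta
=y_\beta x_\beta-\psi_\beta\psi^*_\beta .
\]
Hence
\[
\{d^\circ,\eta\}=N+N',\qquad\text{where }
N'=\sum_{\deg\beta>0}\psi^*_\beta\psi_\beta
+\sum_{\deg\beta\le0}\psi_\beta\psi^*_\beta .
\]
The operator $N'$ acts on $\F$, where it counts the factors of a basis
monomial. Its kernel is $\C\vac'\subset\F^{-\ell}$. So for
$i\ne-\ell$, the operator $\{d^\circ,\eta\}$ is diagonalizable on
$\gr C^i$ with positive eigenvalues. As it commutes with $d^\circ$,
every cocycle of charge $i$ is a sum of cocycles $z$ satisfying
$\{d^\circ,\eta\}z=kz$ for some $k>0$. For such a cocycle,
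$z=d^\circ(\eta z/k)$.
\end{proof}

\subsection{The Artin-Rees argument}\label{subsection:AR}
The algebra $U=U(\m)$ is graded by height. For $k\ge0$ let $U_{\ge k}$
be the ideal spanned by the elements of height at least $k$, so that
$U_{\ge0}=U$ and $U_{\ge1}=\m U$. The next lemma is a form of the
theorem of \cite{Mc}; we include the short proof.

\begin{Lem}\label{Lem:AR}
Let $Z$ be a submodule of a finitely generated $U$-module $M$. Then
$Z\cap U_{\ge k}M\subset\m Z$ for $k\gg0$.
\end{Lem}

\begin{proof}
Let $s$ be an indeterminate. The ring
$R=\bigoplus_{k\ge0}U_{\ge k}s^k$ is generated by the elements
$J_\beta s^j$ with $J_\beta\in\m$ and $0\le j\le|\beta|$. These span a
finite-dimensional Lie algebra, so $R$ is left Noetherian. The
$R$-module $\bigoplus_k(U_{\ge k}M)s^k$ is finitely generated. Hence
its submodule $\bigoplus_k(Z\cap U_{\ge k}M)s^k$ is generated by the
summands with $k\le k_0$, for some $k_0$. For $k>k_0$ this gives
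$Z\cap U_{\ge k}M\subset U_{\ge1}Z$.
\end{proof}

Since $\m$ has degree zero, $C_a$ is a $U$-module under
$X\mapsto\wh X$.

\begin{Lem}\label{Lem:deep}
The $U$-module $C_a$ is finitely generated. For each $k$, we have
$F^pC_a\subset U_{\ge k}C_a$ when $p\gg0$.
\end{Lem}

\begin{proof}
Extend $\{J_\beta\}$ to a basis of $\g$ made of root vectors and
elements of $\h$. We may take the $X_i$ in \eqref{eq:monomial} from
this basis. By \eqref{eq:commutator}, exchanging two adjacent factors
changes a monomial by shorter monomials whose total order is not
smaller. So we may assume that the factors from $\m$ come first, then
those from $\g_{<0}$, then those from $\p$. A factor from $\p$
standing next to $v$ either kills $v$ or lies in $\h$. In the second
case it acts by a scalar, and deleting it raises the total order. Thus
we may also assume that there are no factors from $\p$.

Consider the expressions $Y_1\cdots Y_nv\otimes\omega$ of total degree
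$a$, where the $Y_i$ are basis elements of $\g_{<0}$ and $\omega$ is a
basis monomial of $\F$. There are finitely many of them. Let
$G\subset C_a$ be their span, and let $c$ be an upper bound for their
total orders. We have shown that $F^pC_a$ is contained in the span of
the vectors
\begin{equation}\label{eq:span}
\wt J_{\beta_1}\cdots\wt J_{\beta_r}\,g\qquad
\Big(J_{\beta_i}\in\m,\quad g\in G,\quad
2\sum_i|\beta_i|\ge p-c\Big).
\end{equation}

It remains to replace $\wt J$ by $\wh J$. The space $G$ is stable
under $\sigma(\m)$. Moreover $\sigma(U_{\ge l})G=0$ for some $l$,
because each degree of $\F$ contains only finitely many heights. For
$X\in\m$, and for any operator $A$ on $V$, we have
\[
\wt XAg=\wh XAg-A\,\sigma(X)g .
\]
By induction on $r$, the vector \eqref{eq:span} is therefore a linear
combination of vectors $u'\cdot(\sigma(u'')g)$, where $u',u''\in U$
are monomials whose heights add up to $\sum_i|\beta_i|$. Only those
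with $|u''|<l$ contribute. Hence $C_a=UG$, and
$F^pC_a\subset U_{\ge k}G$ as soon as $p\ge c+2(k+l)$.
\end{proof}

\subsection{Proof of Theorem \ref{Th:hw}}
First let $V$ be a highest weight module, as above. Fix $a$, and let
$Z\subset C_a$ be the space of cocycles. By \eqref{eq:Cartan}, $Z$ is
a $U$-submodule and $\m Z\subset dC_a$. Lemmas \ref{Lem:AR} and
\ref{Lem:deep} then give
\begin{equation}\label{eq:deep}
Z\cap F^pC_a\subset dC_a\qquad(p\gg0).
\end{equation}
Let $z\in Z$ have charge $i\ne-\ell$. It lies in $F^pC_a$ for some
$p$. By Proposition \ref{Pro:graded}, its image in
$F^pC_a/F^{p+1}C_a$ is a coboundary, so $z$ is cohomologous to a
cocycle of charge $i$ in $F^{p+1}C_a$. After finitely many such steps
\eqref{eq:deep} applies, and $z$ is a coboundary.

A general $V\in\Cat(\p)$ is the directed union of its submodules
$U(\g)E$, where $E$ is a finite-dimensional $\p$-submodule. So we may
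assume that $V=U(\g)E$, and we use induction on $\dim E$. The root
vectors of $\p$ strictly increase $(\deg,-|\cdot|)$ in the
lexicographic order. Hence, if $E\ne0$, it contains a weight vector
$v\ne0$ killed by all of them. The theorem holds for $U(\g)v$ by the
first part, and for $V/U(\g)v$ by induction. The long exact sequence
gives it for $V$. \qed

\section{Vanishing of cohomology}\label{section:vanishing}

\subsection{Change of the Borel subalgebra}
Call a weight module \emph{$\Gamma$-generic} if
$\langle\mu,\gamma\che\rangle\notin\Z$ for all its weights $\mu$ and
all $\gamma\in\Gamma$. This depends only on the weights modulo $Q$.

\begin{Pro}\label{Pro:shift}
Let $w\in W$, and let $\alpha$ be a simple root such that
$\gamma=w(\alpha)$ belongs to $\Gamma$. For every $\Gamma$-generic
$V\in\Cat(\fb_w)$ there is a $\Gamma$-generic
$V'\in\Cat(\fb_{ws_\alpha})$ such that $H^i(V)\cong H^{i-1}(V')$ for
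all $i$.
\end{Pro}

\begin{proof}
By \eqref{eq:positive-degree}, $-\gamma$ is a root of $\n$ of positive
degree. Put $J=J_{-\gamma}$, and choose $e\in\g_\gamma$ with
$[e,J]=\gamma\che$.

\smallskip
{\bf Step 1.} \emph{$J$ acts injectively on $V$.}
Suppose that $Ju=0$ for a nonzero vector $u$ of weight $\mu$. Since
$e\in\fb_w$, there is a least $r\ge1$ with $e^ru=0$. Then
\[
0=Je^ru=-r\big(\langle\mu,\gamma\che\rangle+r-1\big)e^{r-1}u,
\]
which contradicts $\langle\mu,\gamma\che\rangle\notin\Z$.

The powers of a locally $\ad$-nilpotent element of an associative
algebra form an Ore set (\cite[Lemma 4.2]{Ma}). This applies to
$J\in U(\g)$, so $V[J\inv]=\C[J,J\inv]\otimes_{\C[J]}V$ is a
$\g$-module. Define $V'$ by the exact sequence
\begin{equation}\label{eq:ses}
0\to V\to V[J\inv]\to V'\to0 .
\end{equation}
If $u$ has weight $\mu$, then $J^{-n}u$ has weight $\mu+n\gamma$. So
all three terms are $\Gamma$-generic weight modules.

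\smallskip
{\bf Step 2.} \emph{$V[J\inv]$ is smooth and
$V'\in\Cat(\fb_{ws_\alpha})$.}
Choose $\xi\in\h$ with $\gamma(\xi)=0$ and $w(\alpha')(\xi)=1$ for the
simple roots $\alpha'\ne\alpha$. Let $\fu$ be the sum of the
eigenspaces of $\ad\xi$ with positive eigenvalue. Then
\[
\fb_w=\fu\oplus\C e\oplus\h,\qquad
\fb_{ws_\alpha}=\fu\oplus\C J\oplus\h .
\]
Since $\delta(\xi)>0$, the algebra $\fu$ contains $\sg\otimes t^n$ for
$n\gg0$, and $U(\fu)$ is graded by $\ad\xi$ with finite-dimensional
components. For $u\in V$, the eigenvalues of $\xi$ on $U(\g)u$ have
real parts bounded above, by the Poincar\'e-Birkhoff-Witt theorem. The
same holds on $(U(\g)u)[J\inv]$, because $[\xi,J]=0$. Hence each vector
of $V[J\inv]$ is killed by all but finitely many components of
$U(\fu)$. So $V[J\inv]$ is smooth and locally finite over $\fu$. As $J$
is locally nilpotent on $V'$ and
$U(\fb_{ws_\alpha})=U(\fu)\,\C[J]\,U(\h)$, the module $V'$ lies in
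$\Cat(\fb_{ws_\alpha})$.

\smallskip
{\bf Step 3.} \emph{$H^\bullet(V[J\inv])=0$.}
Since $\deg J>0$, we have $\chi(J)=0$, and $\sigma(J)$ is locally
nilpotent because the degrees of $\F$ are bounded above. So on
$C(V[J\inv])$ the operator $\wh J=J+\sigma(J)$ is the sum of an
invertible operator and a locally nilpotent operator commuting with it.
It is therefore an automorphism of the complex. By \eqref{eq:Cartan} it
acts by zero on cohomology, so the cohomology vanishes.

\smallskip
The long exact sequence of \eqref{eq:ses} now gives
$H^{i-1}(V')\cong H^i(V)$.
\end{proof}

\subsection{Main theorem}

\begin{Th}\label{Th:main}
Let $V$ be a $\g$-module which is semisimple over $\h$ and locally
finite over the standard Borel subalgebra.
\begin{enumerate}
\item $\Wcoho^i(\Ln{-},V)=0$ for $i\ne0$.
\item Suppose that $\langle\mu,\gamma\che\rangle\notin\Z$ for every
weight $\mu$ of $V$ and every $\gamma=-\bar\alpha+n\delta$ with
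$\bar\alpha\in\sproots$ and $1\le n<\height\bar\alpha$. Then
$\Wcoho^i(\Ln{+},V)=0$ for $i\ne0$.
\end{enumerate}
\end{Th}

\begin{proof}
By \eqref{eq:Gamma}, in both cases $V$ is a $\Gamma$-generic object of
$\Cat(\fb_1)$. For $w\in W$ put $\Gamma_w=w(\Delta_+)\setminus P$, so
that $\Gamma_1=\Gamma$. Suppose that
$\emptyset\ne\Gamma_w\subset\Gamma$. A root which is a sum of elements
of $P$ belongs to $P$, so $w(\alpha)\in\Gamma_w$ for some simple root
$\alpha$. The set $ws_\alpha(\Delta_+)$ is obtained from $w(\Delta_+)$
by replacing $w(\alpha)$ with $-w(\alpha)\in P$. Hence
$\Gamma_{ws_\alpha}=\Gamma_w\setminus\{w(\alpha)\}$.

Starting from $w=1$, we can thus apply Proposition \ref{Pro:shift}
exactly $\ell$ times. We arrive at an element $w$ with
$\Gamma_w=\emptyset$, that is, $\fb_w=\p$, and at a module
$V''\in\Cat(\p)$ with
\[
H^i(V)\cong H^{i-\ell}(V'')\qquad(i\in\Z).
\]
By Theorem \ref{Th:hw}, the right-hand side is zero for $i\ne0$.
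\end{proof}

\begin{proof}[Proof of the main theorem]
An object of $\BGG_\kappa^{[\Lambda]}$ belongs to $\Cat(\fb_1)$, and
its weights lie in $\Lambda+Q$. Since
$\langle Q,\gamma\che\rangle\subset\Z$ for every real root $\gamma$,
Theorem \ref{Th:main} applies.
\end{proof}

The long exact sequence gives the usual consequence.

\begin{Co}
Under the hypotheses of the main theorem, the functors
$\Wcoho^0(\Ln{\pm},\,\cdot\,)$ are exact on $\BGG_\kappa^{[\Lambda]}$.
\end{Co}

\begin{Rem}
\begin{enumerate}
\item The condition on the weights is used only in Step 1 of the proof
of Proposition \ref{Pro:shift}. The level plays no other role.
\item For $\sg=\mathfrak{sl}_2$ the set $\Gamma$ is empty for both
reductions. So the ``$+$'' reduction is exact on the whole category
$\BGG$ in this case, as was shown in \cite{A3}.
\end{enumerate}
\end{Rem}

\begin{thebibliography}{FKW}

\bibitem[AL]{AL} H. H. Andersen and N. Lauritzen,
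\emph{Twisted Verma modules}, in: Studies in memory of Issai Schur,
Progr. Math. 210, Birkh\"auser, 2003, 1--26.

\bibitem[A1]{A1} T. Arakawa,
\emph{Vanishing of cohomology associated to quantized Drinfeld-Sokolov
reduction}, Int. Math. Res. Not. 2004, no. 15; arXiv:math/0303172.

\bibitem[A2]{A2} T. Arakawa,
\emph{Representation theory of $W$-algebras},
Invent. Math. 169 (2007), 219--320; arXiv:math/0506056.

\bibitem[A3]{A3} T. Arakawa,
\emph{Representation theory of superconformal algebras and the
Kac-Roan-Wakimoto conjecture}, Duke Math. J. 130 (2005), 435--478.

\bibitem[Ark]{Ark} S. Arkhipov,
\emph{Algebraic construction of contragradient quasi-Verma modules in
positive characteristic}, Adv. Stud. Pure Math. 40 (2004), 27--68.

\bibitem[dBT]{dBT} J. de Boer and T. Tjin,
\emph{The relation between quantum $W$ algebras and Lie algebras},
Comm. Math. Phys. 160 (1994), 317--332.

\bibitem[D]{D} G. Dhillon,
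\emph{The Drinfeld--Sokolov reduction of admissible representations of
affine Lie algebras}, arXiv:2109.12698.

\bibitem[DR]{DR} G. Dhillon and S. Raskin,
\emph{Localization for affine $W$-algebras}, arXiv:2010.11434.

\bibitem[Fe]{Fe} B. Feigin,
\emph{Semi-infinite homology of Lie, Kac-Moody and Virasoro algebras},
Uspekhi Mat. Nauk 39 (1984), no. 2, 195--196.

\bibitem[FF]{FF} B. Feigin and E. Frenkel,
\emph{Quantization of the Drinfeld-Sokolov reduction},
Phys. Lett. B 246 (1990), 75--81.

\bibitem[FG]{FG} E. Frenkel and D. Gaitsgory,
\emph{Local geometric Langlands correspondence and affine Kac-Moody
algebras}, in: Algebraic geometry and number theory, Progr. Math. 253,
Birkh\"auser, 2006, 69--260.

\bibitem[FKW]{FKW} E. Frenkel, V. Kac and M. Wakimoto,
\emph{Characters and fusion rules for $W$-algebras via quantized
Drinfeld-Sokolov reduction}, Comm. Math. Phys. 147 (1992), 295--328.

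\bibitem[GS]{GS} D. Gourevitch and S. Sahi,
\emph{Degenerate Whittaker functionals for real reductive groups},
arXiv:1210.4064.

\bibitem[K]{K} V. Kac,
\emph{Infinite-dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[Ko]{Ko} B. Kostant,
\emph{On Whittaker vectors and representation theory},
Invent. Math. 48 (1978), 101--184.

\bibitem[L]{L} I. Losev,
\emph{Quantized symplectic actions and $W$-algebras},
J. Amer. Math. Soc. 23 (2010), 35--59.

\bibitem[Ma]{Ma} O. Mathieu,
\emph{Classification of irreducible weight modules},
Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem[Mc]{Mc} J. C. McConnell,
\emph{The intersection theorem for a class of non-commutative rings},
Proc. London Math. Soc. (3) 17 (1967), 487--498.

\bibitem[R]{R} S. Raskin,
\emph{$W$-algebras and Whittaker categories}, arXiv:1611.04937.

\bibitem[S]{S} S. Skryabin,
\emph{A category equivalence}, appendix to: A. Premet, Special
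transverse slices and their enveloping algebras,
Adv. Math. 170 (2002), 1--55.

\end{thebibliography}

\end{document}
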